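# Matrix Zeros and Factorization on Fock Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Nullstellensatz for non-commutative holomorphic functions on the unit ball which uses only zeros at finite matrices. A function $g$ belongs to the right ideal generated by $f_1,\dots,f_l$ if and only if $yg(Z)=0$ whenever $Z$ is a tuple of matrices in the ball and $yf_1(Z)=\dots=yf_l(Z)=0$. The same holds for submodules, and for entire functions.

It follows that the Blaschke–singular factorization on the full Fock space is determined by matrices, and we obtain this factorization for every invariant subspace of finite multiplicity. Apart from the singular case, we describe the maximal invariant subspaces of finite multiplicity and the prime inner functions. We also give a Blaschke function which is not a product of primes.

## 0. Introduction

Let $f\ne0$ belong to the Hardy space $H^2$ of the disk. A holomorphic function is divisible by $f$ exactly when it vanishes at the zeros of $f$, counted with multiplicity. If $B$ is the Blaschke factor of $f$, then $BH^2$ is the intersection of the invariant subspaces of finite codimension that contain $f$. The maximal invariant subspaces and the prime inner functions both correspond to the points of the disk.

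Arias and Popescu [AP] proved an inner-outer factorization and a Beurling theorem on the full Fock space $F^2$, the space of square summable power series in non-commuting variables $e_1,\dots,e_n$. They observed that points of $\mathbb C^n$ detect too few invariant subspaces. They asked for the maximal invariant subspaces, for the prime inner functions, and whether each inner function is a product of primes [AP, Problems 2–4].

The natural points are tuples $Z=(Z_1,\dots,Z_n)$ of matrices with $\|\sum Z_iZ_i^*\|<1$. A zero of $f$ is such a tuple together with a row vector $y$ satisfying $yf(Z)=0$. For polynomials, Bergman's Nullstellensatz (see [HM]) says that zeros of this kind determine one-sided ideals.

Jury, Martin and Shamovich [JMS1] obtained a Blaschke–singular–outer factorization in $F^2$. Their zeros include tuples of operators on an infinite dimensional space. They showed in [JMS2] that matrices are enough for rational functions. Augat, Martin and Shamovich [AMS] proved that finitely generated one-sided ideals of non-commutative holomorphic functions are closed, and deduced an analytic form of Bergman's theorem. Closedness yields a Nullstellensatz once operator zeros are admitted. To our knowledge it has remained open whether matrices suffice.

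The difficulty is that compressing an operator zero to a finite dimensional subspace gives only an approximate zero of a power series. The resulting equations are not normal, and the compression has no reason to be close to an exact solution.

We show that matrices do suffice. If $\mathcal O$ is the algebra of free holomorphic functions on the ball [Po3], then
$$g\in f_1\mathcal O+\dots+f_l\mathcal O\iff g\text{ vanishes at every common matrix zero of }f_1,\dots,f_l.\tag{1}$$
No uniformity in the size of the matrices is assumed. For example, if $\det f(Z)\neq0$ at every matrix point of the ball, then $\|f(Z)^{-1}\|$ is bounded on each smaller ball, independently of the size of $Z$.

Section 1 contains notation and three lemmas. In Section 2 we prove that an invariant subspace generated by finitely many functions holomorphic across the boundary is an intersection of invariant subspaces of finite codimension. This is an analytic counterpart of M. Hall's theorem on finitely generated subgroups of free groups [H]. Section 3 derives (1), and Section 4 applies it to factorization and to Problems 2 and 3 of [AP]. The examples in Section 5 show that finite generation is necessary and answer Problem 4. Our answers to Problems 2 and 3 are partial, and Section 6 states what remains.

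## 1. Preliminaries

Fix a finite $n\ge1$. For a word $w=i_1\cdots i_k$ put $|w|=k$ and $e_w=e_{i_1}\cdots e_{i_k}$; we omit the tensor signs. The formal series $f=\sum a_we_w$ form a ring without zero divisors. A square matrix over this ring is invertible exactly when its constant term is.

Write $f(0)$ for the constant term of $f$, and $f_{(k)}$ and $f_{>k}$ for its parts of degree $k$ and of degree greater than $k$. For $r>0$ let
$$\|f\|_r=\Big(\sum_w r^{2|w|}|a_w|^2\Big)^{1/2},\qquad |f|_r=\sum_k\|f_{(k)}\|_r .$$
Set $F_r^2=\{f:\|f\|_r<\infty\}$, $F^2=F^2_1$ and $\|\cdot\|=\|\cdot\|_1$. For $0<R\le\infty$ set $\mathcal O_R=\bigcap_{r<R}F_r^2$, and put $\mathcal O=\mathcal O_1$.

If $p$ is homogeneous, then $\|pf\|_r=\|fp\|_r=\|p\|_r\|f\|_r$. Therefore, for $s<r$,
$$\max(\|fg\|_r,\|gf\|_r)\le|f|_r\|g\|_r,\qquad |fg|_r\le|f|_r|g|_r,\qquad |f|_s\le\frac{\|f\|_r}{\sqrt{1-s^2/r^2}}.\tag{2}$$
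Thus $\mathcal O_R$ is a Fréchet algebra in which the polynomials are dense. As in [AP], $F^\infty$ is the algebra of bounded left multipliers of $F^2$, with norm $\|\cdot\|_\infty$. We use the same notation for the multiplier norm of a matrix.

For an $n$-tuple $Z$ of matrices or operators let $\|Z\|=\|\sum Z_iZ_i^*\|^{1/2}$. Since $\|f_{(k)}(Z)\|\le\|f_{(k)}\|\,\|Z\|^k$, evaluation at $Z$ is a continuous homomorphism on $\mathcal O_R$ whenever $\|Z\|<R$.

Let $F$ be an $m\times l$ matrix over $\mathcal O_R$. A *zero* of $F$ is a pair $(Z,y)$ in which $Z$ is a tuple of $q\times q$ matrices for some finite $q$, $\|Z\|<R$, and $y=(y_1,\dots,y_m)$ consists of row vectors in $\mathbb C^q$ satisfying $yF(Z)=0$. The last equation means
$$\sum_a y_aF_{ab}(Z)=0\qquad(1\le b\le l).$$
The zero is *nontrivial* if $y\ne0$. Unless operators are mentioned explicitly, all zeros are at finite matrices.

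Let $R_ix=xe_i$ on $(F^2)^m$. An *invariant subspace* is a closed subspace invariant under $R_1,\dots,R_n$. The flip $f\mapsto\tilde f$ reverses words and products and preserves each $\|\cdot\|_r$. It translates our statements into statements about the left creation operators used in [AP].

We use the Beurling theorem in the following form ([Po1], [AP, Theorem 2.3]). The *multiplicity* of an invariant subspace $\mathcal M$ is the dimension $d$ of its wandering subspace $\mathcal W=\mathcal M\ominus\bigoplus_iR_i\mathcal M$. Suppose $d<\infty$, and let $\Theta$ be an $m\times d$ matrix whose columns $\theta_1,\dots,\theta_d$ are an orthonormal basis of $\mathcal W$. Then $u\mapsto\Theta u$ is an isometry of $(F^2)^d$ onto $\mathcal M$. Matrices which act isometrically are called *inner*. The inner matrix $\Theta$ of $\mathcal M$ is unique up to a constant unitary on the right.

If $\mathcal M$ is generated by the $l$ columns of $F$, their projections span $\mathcal W$, so $d\le l$. Moreover $F=\Theta Q$, where $Q$ is *outer*, meaning that its columns generate $(F^2)^d$. The substitution $e_i\mapsto re_i$ transfers all of this to $F_r^2$.

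The scalar case of the first lemma is in [JMS1].

**Lemma 1.1.** *Let $Q$ be a $d\times l$ matrix which is outer in $F_r^2$, and let $s<r$. There is a matrix $Q'$ with $QQ'=I$ whose entries have finite norm $|\cdot|_s$. If $d=l$, then $Q$ is invertible over $\mathcal O_r$.*

**Proof.** Choose a polynomial matrix $p$ for which the entries of $Qp-I$ are small in $F_r^2$. By (2), the Neumann series for $(Qp)^{-1}$ converges in $|\cdot|_s$. Take $Q'=p(Qp)^{-1}$. If $d=l$, then $Q'$ is the formal inverse of $Q$, whichever $s$ was used. ∎

**Lemma 1.2.** *The invariant subspaces of finite codimension in $(F^2)^m$ are the spaces*
$$\mathcal N(Z,y)=\{x:yx(Z)=0\},$$
*where $Z$ is a tuple of matrices with $\|Z\|<1$.*

**Proof.** These spaces are invariant and have finite codimension. Conversely, let $\mathcal K=\mathcal N^\perp$ be finite dimensional. Use an orthonormal basis to regard its elements as rows, and write $P_{\mathcal K}R_i\xi=\xi Z_i$. Let $y$ consist of the projections of the constant unit vectors. Then $P_{\mathcal K}x=yx(Z)$ for polynomial $x$.

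For $\xi\in\mathcal K$ we have $\sum_{|w|=k}\|R_w^*\xi\|^2\to0$. Hence $\sum_{|w|=k}\operatorname{tr}Z_wZ_w^*\to0$. This sequence is submultiplicative, so it decays exponentially, and $A=\sum_wZ_wZ_w^*$ converges. Since $A=I+\sum Z_iAZ_i^*$, the tuple $Z'=A^{-1/2}ZA^{1/2}$ satisfies $\sum Z_i'Z_i'^*=I-A^{-1}$. Thus $\|Z'\|<1$, and by continuity $\mathcal N=\mathcal N(Z',yA^{1/2})$. ∎

**Lemma 1.3.** *Let $\mathcal M\subset(F^2)^m$ be generated by the columns of a finite matrix $F$, and let $P$ be the projection onto $\mathcal M^\perp$. Choose linear combinations $G_j$ of the columns with $P_{\mathcal W}G_j=\theta_j$, and put*
$$Ex=x-\sum_{j=1}^d\langle x,\theta_j\rangle G_j .$$
*Then, for all $x$, $i$ and $j$,*
$$R_i^*Px=PR_i^*Ex,\qquad R_i^*\theta_j=PR_i^*G_j.\tag{3}$$

**Proof.** The vectors $Ex-Px$ and $G_j-\theta_j$ lie in $\mathcal M$ and are orthogonal to $\mathcal W$. They therefore lie in $\bigoplus_kR_k\mathcal M$, and $R_i^*$ sends them into $\mathcal M$. On the other hand, $R_i^*Px$ and $R_i^*\theta_j$ lie in $\mathcal M^\perp$. Apply $P$. ∎

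## 2. Subspaces of finite codimension

The goal of this section is the following theorem.

**Theorem 2.1.** *Let $F$ be a finite matrix with entries in $F_t^2$ for some $t>1$. The invariant subspace of $(F^2)^m$ generated by its columns is an intersection of invariant subspaces of finite codimension.*

It rests on two results. The first is known for rational functions [JMS2].

**Theorem 2.2.** *Under the hypothesis of Theorem 2.1, the inner matrix of this subspace has entries in $F_s^2$ for some $s>1$.*

**Theorem 2.3.** *Let $\Theta$ be an inner $m\times d$ matrix with range $\mathcal M$. Suppose that $\|\Theta-F_0\|_\infty<1/2$ for some polynomial matrix $F_0$. For each $k\ge\deg F_0$ there is an invariant subspace $\mathcal N_k\supset\mathcal M$, of codimension at most $m(1+n+\dots+n^k)$, such that*
$$\|P_{\mathcal N_k}\xi\|\le\sqrt2\,\|\xi_{>k}\|\qquad(\xi\in\mathcal M^\perp).\tag{4}$$
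*In particular, $\mathcal M=\bigcap_k\mathcal N_k$.*

For Theorem 2.2 we use an inequality between two norms, of the kind introduced in ergodic theory by Ionescu Tulcea and Marinescu [IM].

**Proof of Theorem 2.2.** Keep the notation of Lemma 1.3. Throughout, $R_i^*$ denotes the adjoint in $(F^2)^m$. Both $E$ and $R_i^*$ are bounded on $(F_t^2)^m$, and
$$\sum_i\|R_i^*x\|_t^2\le t^{-2}\|x\|_t^2.\tag{5}$$

Let $X$ be the orthogonal complement, in the Hilbert space $(F_t^2)^m$, of $\{x\in(F_t^2)^m:Px=0\}$. Let $\pi$ be the orthogonal projection of $(F_t^2)^m$ onto $X$, so that $P\pi x=Px$. The operator $P|_X:X\to(F^2)^m$ is injective. It is also compact, because $n$ is finite and $t>1$.

Define $B_i=\pi R_i^*E|_X$. By (3),
$$PB_ix=R_i^*Px\qquad(x\in X).\tag{6}$$

The adjoint of $P|_X$ has dense range. Hence each functional $x\mapsto\langle x,\theta_j\rangle$ on $X$ is a norm limit of functionals $x\mapsto\langle Px,\eta\rangle$. Consequently, for every $\varepsilon>0$ there is $C_\varepsilon$ with
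$$\|Ex\|_t\le(1+\varepsilon)\|x\|_t+C_\varepsilon\|Px\|\qquad(x\in X).$$
Take $\varepsilon<t-1$. Then (5) gives constants $\gamma<1$ and $C$ such that
$$\Big(\sum_i\|B_ix\|_t^2\Big)^{1/2}\le\gamma\|x\|_t+C\|Px\|\qquad(x\in X).\tag{7}$$

With suprema taken over the unit ball of $X$, put
$$a_k=\sup_x\Big(\sum_{|w|=k}\|B_wx\|_t^2\Big)^{1/2},\qquad b_k=\sup_x\Big(\sum_{|w|=k}\|PB_wx\|^2\Big)^{1/2}.$$
By (6), $b_k=\sup_x\|(Px)_{>k-1}\|$. Compactness of $P|_X$ therefore gives $b_k\to0$.

Apply (7) to each $B_wx$ and use Minkowski's inequality. We get $a_{k+1}\le\gamma a_k+Cb_k$, so $a_k\to0$. Since $a_{j+k}\le a_ja_k$, it follows that $a_k\le C'\rho^k$ for some $0<\rho<1$.

Now $b_k\le a_k$. Hence $P$ maps $(F_t^2)^m$ into $(F_s^2)^m$ for $1<s<1/\rho$. By (3), each $R_i^*\theta_j$ belongs to $(F_s^2)^m$. So does
$$\theta_j=\theta_j(0)+\sum_i(R_i^*\theta_j)e_i.\qquad∎$$

The next lemma plays the role of Hall's completion of a subgroup to a subgroup of finite index. Let $\mathcal P_k$ be the space of polynomial columns of degree at most $k$.

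**Lemma 2.4.** *Let $\mathcal M_0\subset(F^2)^m$ be generated by finitely many elements of $\mathcal P_k$. There is an orthogonal decomposition*
$$(F^2)^m=\mathcal V\oplus\mathcal M_0\oplus\mathcal M_1$$
*in which $\dim\mathcal V\le\dim\mathcal P_k$, the subspace $\mathcal M_1$ is invariant, and $\mathcal M_1\perp\mathcal P_k$.*

**Proof.** Apply Lemma 1.3 to $\mathcal M_0$. Put $\mathcal V=P\mathcal P_k$ and $\mathcal M_1=\mathcal M_0^\perp\ominus\mathcal V$. If $x\in\mathcal M_1$ and $p\in\mathcal P_k$, then $\langle x,p\rangle=\langle x,Pp\rangle=0$.

Both $E$ and $R_i^*$ preserve $\mathcal P_k$. So (3) gives $R_i^*\mathcal V\subset\mathcal V$ and $R_i^*\theta_j\in\mathcal V$. For $x\in\mathcal M_1$, the vector $R_ix$ is therefore orthogonal to $\mathcal V$ and to every $\theta_j$. It is also orthogonal to $\bigoplus_jR_j\mathcal M_0$, since $x\perp\mathcal M_0$. Thus $R_ix\in\mathcal M_1$. ∎

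**Proof of Theorem 2.3.** Put $\varepsilon=\|\Theta-F_0\|_\infty<1/2$. Since $\|F_0u\|\ge(1-\varepsilon)\|u\|$, the space $\mathcal M_0=F_0(F^2)^d$ is closed. It is generated by the columns of $F_0$. Take the decomposition of Lemma 2.4 and define
$$\mathcal N_k=\mathcal M+\mathcal M_1.$$

For $u\in(F^2)^d$ and $x\in\mathcal M_1$,
$$|\langle\Theta u,x\rangle|=|\langle(\Theta-F_0)u,x\rangle|\le\varepsilon\|u\|\|x\|.$$
Consequently,
$$\|\Theta u+x\|^2\ge\tfrac12\big(\|u\|^2+\|x\|^2\big).\tag{8}$$
So $\mathcal N_k$ is closed, and it is invariant.

Suppose $\xi$ is orthogonal to both $\mathcal N_k$ and $\mathcal V$. Then $\xi\in\mathcal M_0$, say $\xi=F_0u$, and
$$\|\xi\|^2=\langle\xi,(F_0-\Theta)u\rangle\le\frac{\varepsilon}{1-\varepsilon}\|\xi\|^2 .$$
This forces $\xi=0$. Hence the codimension of $\mathcal N_k$ is at most $\dim\mathcal V$.

Finally, let $\xi\perp\mathcal M$. Using $\mathcal M_1\perp\mathcal P_k$ and (8),
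$$|\langle\xi,\Theta u+x\rangle|=|\langle\xi_{>k},x\rangle|\le\sqrt2\,\|\xi_{>k}\|\,\|\Theta u+x\|.$$
This is (4). Letting $k\to\infty$ shows that $\bigcap_k\mathcal N_k$ is orthogonal to $\mathcal M^\perp$. ∎

**Proof of Theorem 2.1.** By Theorem 2.2 and (2), the Taylor series of the inner matrix converges in the multiplier norm. Theorem 2.3 applies. ∎

## 3. The Nullstellensatz

We now prove the main result.

**Theorem 3.1.** *Let $0<R\le\infty$, let $F$ be an $m\times l$ matrix over $\mathcal O_R$, and let $g\in\mathcal O_R^m$. Then $g=Fh$ for some $h\in\mathcal O_R^l$ if and only if every zero of $F$ is a zero of $g$.*

Theorem 2.1 will put $g$ in the closure of $F\mathcal O_R^l$. To remove the closure we need the kind of closedness proved in [AMS]. We include a Mittag-Leffler argument for it.

Assume $F\ne0$. For $r<R$, let $\mathcal M_r\subset(F_r^2)^m$ be the invariant subspace generated by the columns of $F$. Denote its multiplicity by $d(r)$ and its inner matrix, relative to $F_r^2$, by $\Theta_r$.

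**Lemma 3.2.** *If $g\in\mathcal M_r$ for every $r<R$, then $g\in F\mathcal O_R^l$.*

**Proof.** For $r<t<R$ the columns of $\Theta_t$ generate $\mathcal M_r$. Hence $d(r)\le d(t)\le l$. Choose $r_0<R$ so that $d(r)$ has a constant value $d$ on $(r_0,R)$.

For $r_0<r<t<R$ we have $\Theta_t=\Theta_rU$, where $U$ is square and outer in $F_r^2$. In particular, $U$ is formally invertible. We claim that
$$r_0<s\le t<R,\quad v\in\mathcal O_s^d,\quad\Theta_tv=0\quad\Longrightarrow\quad v=0.\tag{9}$$
Indeed, choose $r\in(r_0,s)$. By (2), $Uv\in(F_r^2)^d$. Since $\Theta_r$ is isometric on this space, $Uv=0$, and so $v=0$.

Choose $r_0<r_1<r_2<\cdots$ tending to $R$, and put
$$\Sigma_j=\{h\in\mathcal O_{r_j}^l:Fh=g\}.$$
Given $j$, take $t\in(r_{j+2},R)$ and write $F=\Theta_tQ$ and $g=\Theta_tu$. Lemma 1.1 gives $Q'$ over $\mathcal O_{r_{j+2}}$ with $QQ'=I$. Then $h'=Q'u$ belongs to $\Sigma_{j+2}$. In particular, all the sets $\Sigma_j$ are nonempty. The matrix $\Pi=I-Q'Q$ satisfies $F\Pi=0$.

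Let $h\in\Sigma_{j+1}$. Then $\Theta_tQ(h-h')=0$, so (9) gives $Q(h-h')=0$. Thus $h-h'=\Pi(h-h')$. If $p$ runs through the Taylor polynomials of $h-h'$, the elements $h'+\Pi p$ lie in $\Sigma_{j+2}$ and converge to $h$ in $|\cdot|_{r_j}$.

We can therefore choose inductively $h^{(j)}\in\Sigma_{j+1}$ such that every entry of $h^{(j+1)}-h^{(j)}$ has $|\cdot|_{r_j}$-norm at most $2^{-j}$. These columns converge to some $h\in\mathcal O_R^l$, and $Fh=g$. ∎

**Proof of Theorem 3.1.** Necessity is immediate. If $F=0$, evaluation on the truncated Fock spaces, suitably scaled, shows that $g=0$. Assume $F\ne0$, and suppose that $g$ vanishes at the zeros of $F$.

Fix $r<R$. The entries of $F$ lie in $F_t^2$ for some $t>r$. After rescaling, Theorem 2.1 and Lemma 1.2 express $\mathcal M_r$ as an intersection of spaces
$$\{x\in(F_r^2)^m:yx(Z)=0\},\qquad\|Z\|<r.$$
Each of these contains the columns of $F$. So each pair $(Z,y)$ that occurs is a zero of $F$, and hence of $g$. Thus $g\in\mathcal M_r$ for every $r<R$. Apply Lemma 3.2. ∎

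**Corollary 3.3.** *Let $f,f_1,\dots,f_l\in\mathcal O_R$.*

1. *The equation $\sum f_jh_j=1$ has a solution in $\mathcal O_R$ if and only if $\sum f_j(Z)f_j(Z)^*$ is invertible for every matrix tuple with $\|Z\|<R$.*
2. *$f$ is invertible in $\mathcal O_R$ if and only if $\det f(Z)\ne0$ for all such tuples.*
3. *Let $T$ be a tuple of Hilbert space operators with $\|T\|<r\le R$. Every point of the spectrum of $f(T)$ is an eigenvalue of $f(Z)$ for some matrix tuple with $\|Z\|<r$.*

**Proof.** Take $g=1$ in Theorem 3.1 to obtain the first statement. The second is the case $l=1$, since a right inverse of a formal series is two-sided. For the third, apply the second to $f-\lambda$ in $\mathcal O_r$. ∎

## 4. Factorization results

In this section $R=1$. Call a finite inner matrix *Blaschke* if its range is an intersection of invariant subspaces of finite codimension. Call it *singular* if it has no nontrivial zero. By Theorem 3.1, it is singular exactly when it has a right inverse over $\mathcal O$.

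A nonconstant inner function is *prime* if it is not a product of two nonconstant inner functions. By [AP, Corollary 2.7], primes correspond to the proper subspaces $\varphi F^2$ that are maximal among subspaces of this form.

We prove three theorems.

**Theorem 4.1.** *Let $\Theta$ be an inner $m\times d$ matrix. The following spaces coincide:*

1. *the intersection $\mathcal M^b$ of the invariant subspaces of finite codimension containing the range of $\Theta$;*
2. *the space of $x\in(F^2)^m$ which vanish at all operator zeros of $\Theta$ in the open ball;*
3. *$(F^2)^m\cap\Theta\mathcal O^d$.*

*Moreover, $\Theta=BS$, where $B$ is a Blaschke $m\times d'$ matrix with range $\mathcal M^b$, $S$ is a singular inner $d'\times d$ matrix, and $d'\le d$. Such a factorization is unique up to a constant unitary.*

In particular, the Blaschke and singular functions of [JMS1], which are defined by means of the second space, are the same as ours.

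**Theorem 4.2.** *Let $\mathcal M\subset F^2$ be a maximal proper invariant subspace of finite multiplicity. Suppose that its elements have a common nontrivial zero at some tuple of operators in the open ball. Then $\mathcal M=\mathcal N(Z,y)$, where $Z$ is an irreducible tuple of $q\times q$ matrices, $\|Z\|<1$ and $y\ne0$.*

*Conversely, every such $\mathcal N(Z,y)$ is maximal, has multiplicity $(n-1)q+1$, and determines $(Z,y)$ up to similarity.*

Here irreducible means that the matrices have no common invariant subspace other than $0$ and $\mathbb C^q$.

**Theorem 4.3.** *An inner function $\theta$ which is not singular is prime if and only if both of the following hold:*

1. *every non-singular inner function whose zeros are all zeros of $\theta$ has the same zeros as $\theta$;*
2. *$\theta$ has no nonconstant singular inner factor on the left or on the right.*

**Proof of Theorem 4.1.** By Lemma 1.2, $\mathcal M^b$ consists of the columns which vanish at the matrix zeros of $\Theta$. So the third space is contained in the second, and the second in the first. Theorem 3.1 shows that the first is contained in the third.

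Let $x=\Theta h\in\mathcal M^b$, and write $h=h(0)+\sum h_ie_i$ with $h_i\in\mathcal O^d$. Then
$$\Theta h_i=R_i^*\big(x-\Theta h(0)\big)\in(F^2)^m,$$
so $\Theta h_i\in\mathcal M^b$. Consequently
$$\mathcal M^b=\operatorname{span}\{\theta_1,\dots,\theta_d\}+\bigoplus_iR_i\mathcal M^b,$$
and $\mathcal M^b$ has multiplicity $d'\le d$. Let $B$ be its inner matrix. Then $\Theta=BS$, and $S$ is inner because $\Theta$ and $B$ are. Also $B=\Theta S'$ for a matrix $S'$ over $\mathcal O$. Hence $B(I-SS')=0$.

We claim that $B$ is injective on $\mathcal O^{d'}$. Otherwise choose $h\ne0$ with $Bh=0$ and with lowest possible order at the origin. If $h(0)=0$, then $Bh_i=0$ for all $i$, contrary to this choice. So $h(0)\ne0$. Now
$$Bh_i=-R_i^*Bh(0)\in(F^2)^m\cap\Theta\mathcal O^d=\mathcal M^b.$$
The nonzero wandering vector $Bh(0)=-\sum(Bh_i)e_i$ then lies in $\bigoplus_iR_i\mathcal M^b$, which is impossible. This proves the claim. Thus $SS'=I$, and $S$ is singular.

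If $\Theta=B_1S_1$ with $B_1$ Blaschke and $S_1$ singular, then $B_1$ and $\Theta$ have the same zeros. The range of $B_1$ is therefore $\mathcal M^b$, which gives uniqueness. ∎

**Proof of Theorem 4.2.** The operator zero prevents the inner row of $\mathcal M$ from having a right inverse over $\mathcal O$. By Theorem 3.1 this row has a nontrivial matrix zero. So $\mathcal M$ is contained in a proper invariant subspace of finite codimension, and by maximality it equals that subspace.

The proof of Lemma 1.2 identifies $F^2/\mathcal M$ with the rows in $\mathbb C^q$, acted on by $Z$, with $y$ the class of $1$. Maximality says precisely that $Z$ is irreducible. Conversely, if $Z$ is irreducible and $y\ne0$, then $f\mapsto yf(Z)$ is onto. This identifies the quotient and gives both maximality and uniqueness of $(Z,y)$.

Finally, $\bigoplus_iR_i\mathcal M$ has codimension $1+nq$ in $F^2$, while $\mathcal M$ has codimension $q$. The multiplicity is the difference. ∎

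For Theorem 4.3 we show that holomorphic factorizations of an inner function come from inner ones.

**Lemma 4.4.** *Let $\theta$ be inner, and suppose that $\theta=ab$ with $a,b\in\mathcal O$. There are inner functions $\varphi,\psi$ and a unit $u$ of $\mathcal O$ such that $\theta=\varphi\psi$ and $\varphi=au$.*

**Proof.** For $r<1$, let $a=\alpha_rU_r$ be the inner-outer factorization in $F_r^2$. By Lemma 1.1, $U_r$ is a unit of $\mathcal O_r$. Put $\beta_r=U_rb$, so that $\theta=\alpha_r\beta_r$.

The non-commutative von Neumann inequality ([Po2], [Po3]) gives $\|\theta(r\,\cdot)\|_\infty\le1$. For polynomials $p$ we therefore have
$$\|\alpha_rp\|_r=\|p\|_r,\qquad\|\beta_rp\|_r=\|\theta p\|_r\le\|p\|_r.$$
Along some sequence $r\to1$, the series $\alpha_r$ and $\beta_r$ converge coefficientwise to series $\alpha$ and $\beta$. The bounds above give convergence in every $|\cdot|_s$ with $s<1$. By Fatou's lemma, $\alpha$ and $\beta$ lie in the unit ball of $F^\infty$. Also $\theta=\alpha\beta$.

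Since $\alpha_r=aU_r^{-1}$, each zero of $a$ is a zero of $\alpha_r$ for $r$ near $1$, and hence of $\alpha$. By Theorem 3.1, $\alpha=ac$ with $c\in\mathcal O$. The same argument applied to $\tilde\beta_r=\tilde b\tilde U_r$ gives $\beta=c'b$ with $c'\in\mathcal O$. Now $ab=acc'b$, so $cc'=1$ and $c$ is a unit.

By [AP, Theorem 2.1], $\alpha=\varphi q$ with $\varphi$ inner and $q\in F^\infty$ outer. Lemma 1.1 shows that $q$ is a unit of $\mathcal O$. Take $u=cq^{-1}$ and $\psi=q\beta\in F^\infty$. Then $\theta=\varphi\psi$, and $\psi$ is isometric because $\theta$ and $\varphi$ are. ∎

**Proof of Theorem 4.3.** Suppose that $\theta$ is prime. If it had a nonconstant singular factor on either side, the other factor would be constant and $\theta$ would be singular. So the second condition holds.

Let $a$ be a non-singular inner function whose zeros are zeros of $\theta$. Theorem 3.1 gives $\theta=ab$ with $b\in\mathcal O$. Lemma 4.4 gives $\theta=\varphi\psi$, where $\varphi$ is inner and has the same zeros as $a$. Since $\varphi$ is not constant, $\psi$ is. This proves the first condition.

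Conversely, assume both conditions, and let $\theta=\varphi\psi$ with both factors inner and nonconstant. Neither factor is singular. By the first condition, $\varphi$ and $\theta$ have the same zeros. Theorem 3.1 gives $\varphi=\theta c=\varphi\psi c$ for some $c\in\mathcal O$. Then $\psi c=1$, so $\psi$ is singular, a contradiction. ∎

## 5. Examples

Throughout this section $n\ge2$.

**Example 1.** *Maximal invariant subspaces with operator zeros and no matrix zeros.*

Choose distinct numbers $c_0,c_1,\dots$ in $(0,1/2]$. Consider infinite matrices indexed by $k\ge0$. Let $T_1$ have the entry $1/2$ in each position $(k,k+1)$, and let $T_2$ have the entry $c_k$ in position $(k+1,k)$. All other entries, and all other $T_i$, are zero. Then $\|T\|<1$.

Define $\xi_k\in F^2$ by requiring $\langle f,\xi_k\rangle$ to be the $(0,k)$ entry of $f(T)$. Each $\xi_k$ is nonzero. It is supported on words in which the number of $1$'s minus the number of $2$'s equals $k$, so these vectors are orthogonal. With $\xi_{-1}=0$,
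$$R_1^*\xi_k=\tfrac12\xi_{k-1},\qquad R_2^*\xi_k=c_k\xi_{k+1},\qquad R_i^*\xi_k=0\quad(i>2).$$

Let $\mathcal K$ be their closed span. On $\mathcal K$ the operator $R_1^*R_2^*$ is self-adjoint and diagonal, with distinct eigenvalues $c_k/2$. Hence any nonzero closed subspace of $\mathcal K$ invariant under the $R_i^*$ contains some $\xi_k$. The displayed formulas show that it then contains all of them.

Thus $\mathcal M=\mathcal K^\perp$ is a maximal invariant subspace of infinite codimension. Its elements vanish at the operator zero given by $T$ and the first unit row. By Lemma 1.2 they have no common nontrivial matrix zero, and by Theorem 4.2 the multiplicity of $\mathcal M$ is infinite. Theorems 3.1 and 4.2 therefore fail without finite generation.

**Example 2.** *A Blaschke function which is not a product of primes.*

For $t\ge0$ let
$$\sigma_t=\exp\big(t(e_1+1)(e_1-1)^{-1}\big).$$
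This is a singular inner function (see [AP, Proposition 3.1]). Put $\theta=\sigma_1e_2$.

If $a$ is a series in $e_1$ alone, then $\|ae_2v\|=\|a\|\|v\|$ for every $v$. Hence $\theta$ is inner and is a limit of polynomials in the multiplier norm. By Theorem 2.3, it is Blaschke.

Suppose that $\theta=\varphi\psi$ with $\varphi$ and $\psi$ inner. Since $\theta$ has order one at the origin, exactly one of $\varphi(0)$ and $\psi(0)$ vanishes.

If $\psi(0)\ne0$, then $\varphi=\sigma_1e_2\psi^{-1}$ formally, so $\|\psi^{-1}\|=1$. The constant term of $\psi^{-1}$ has modulus at least $1$. Hence $\psi$ is constant.

If $\psi(0)=0$, comparison of last letters gives $\psi=\psi_2e_2$ and $\varphi\psi_2=\sigma_1$. In particular, $\psi_2$ is inner. Setting $e_2=\dots=e_n=0$ sends $\varphi$ and $\psi_2$ to contractive functions on the disk whose product is inner. Both images are therefore inner and have $H^2$ norm $1$. Since $\|\varphi\|=1$, the function $\varphi$ involves only $e_1$. By the classical theory it is a constant multiple of $\sigma_t$ for some $0\le t\le1$.

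Up to constants, the inner left divisors of $\theta$ are thus $\theta$ and the functions $\sigma_t$ with $0\le t\le 1$. None of them is prime. So $\theta$ is not a finite product of primes. Nor is it the $F^2$-limit of the partial products $\pi_1\cdots\pi_k$ of a sequence of primes, since $\pi_1$ would then divide it on the left.

For $n=1$, Problem 4 of [AP] fails only because of singular functions. For $n\ge2$ the answer is negative even for Blaschke functions.

## 6. Open Questions

Theorems 4.2 and 4.3 leave out the singular case. For $n=1$, a nonconstant singular function always has an inner square root, so this case does not arise there.

**Problem 1.** For $n\ge2$, can a singular inner function be prime? Can a singular inner row generate a maximal invariant subspace?

By Theorems 2.1 and 2.3, such a subspace cannot have finitely many generators holomorphic across the boundary, and its inner row cannot be a norm limit of polynomials.

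For entire functions, Theorem 3.1 does not depend on the choice of a ball. For finite $R$, our proof uses the orthogonality of the ranges of the creation operators.

**Problem 2.** Does Theorem 3.1 hold on the non-commutative polydisk, or on the unit ball of an arbitrary finite dimensional operator space?
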